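# Glaz's conjecture on invariants of coherent regular rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Glaz's conjecture for the Hamilton–Marley notion of Cohen–Macaulayness: if a coherent regular ring $R$ is finite over $R^G$ and retracts onto it as a module, then $R^G$ is Cohen–Macaulay. Finiteness is essential. Every Krull domain containing $\mathbb Q$ is a ring of invariants, with a module retraction, of a coherent domain of weak global dimension at most two. This yields a commutative coherent regular ring with $K_{-2}\ne0$. We also give a coherent regular local ring whose polynomial ring is not Cohen–Macaulay.

## 1. Introduction

Rings other than endomorphism rings are commutative, and local rings need not be Noetherian. A ring is *regular* if every finitely generated ideal has finite projective dimension. We write $\operatorname{wdim}$ for weak global dimension. An extension $S\subset R$ is *split* if it has an $S$-linear retraction.

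For $x=x_1,\dots,x_\ell$ in a ring $S$, let $K(x^n)$ be the Koszul chain complex on $x_1^n,\dots,x_\ell^n$, and let $H^i_x$ denote Čech cohomology.

* The sequence $x$ is *weakly proregular* if for each $n$ there is $n'\ge n$ such that $H_i(K(x^{n'}))\to H_i(K(x^n))$ is zero for all $i\ge1$.
* It is a *parameter sequence* if, in addition, $(x)\neq S$ and $H^\ell_x(S)_P\ne0$ for every prime $P\supset(x)$.
* It is a *strong parameter sequence* if every initial segment is a parameter sequence.

Hamilton and Marley [HM] call $S$ Cohen–Macaulay if every strong parameter sequence is a regular sequence. Following [An1], we say that $S$ is *HMCM*. For Noetherian rings this is the usual notion, and coherent regular rings are HMCM [HM, Theorem 4.8].

The subject began with the following analogue of the Hochster–Eagon theorem, proposed by Glaz in 1992 ([G2]; see [AT, Conjecture 1.1] and [KW]).

**Glaz's conjecture.** Let $G$ be a group of automorphisms of a coherent regular ring $R$. If $R^G\subset R$ is module-finite and split, then $R^G$ is Cohen–Macaulay.

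Glaz also asked for a suitable definition of "Cohen–Macaulay". We use that of Hamilton and Marley.

### Previous results

Hamilton and Marley proved the conjecture when $\dim R\le2$ and $G$ is finite of order invertible in $R$ [HM, §4]. Asgharzadeh and Tousi treated finite groups of invertible order in any dimension, but for a modified notion of Cohen–Macaulayness [AT, Theorem 1.2]. Notions based on Krull dimension, such as the one studied in [An2], already exclude valuation rings of rank two, which are coherent regular.

### New results

We prove the conjecture with no restriction on the dimension, the characteristic or the group. In fact no group is needed.

**Theorem A.** *Let $S\subset R$ be a module-finite split extension with $R$ coherent regular. Then $S$ and all its localizations are HMCM.*

For Noetherian regular rings containing a field, the Hochster–Roberts theorem and its extensions make finiteness unnecessary. For coherent regular rings this fails.

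**Theorem B.** *Let $A$ be a Krull domain containing $\mathbb Q$. There are a coherent domain $R$ with $\operatorname{wdim}R\le2$ and a group $G$ of automorphisms of $R$ such that $A=R^G$ and $A\subset R$ is split.*

For example, $A$ may be the Segre product of $\mathbb Q[a,b,c]/(a^3+b^3+c^3)$ and $\mathbb Q[s,t]$, a Noetherian normal domain that is not Cohen–Macaulay. So without finiteness, Glaz's conjecture is false for *every* definition that extends the Noetherian one.

Theorem B has a consequence in $K$-theory. A coherent regular ring $R$ has $K_{-1}(R)=0$, and all its negative $K$-groups vanish if its polynomial rings are coherent [AGH, Theorem 3.33]. Schlichting conjectured that abelian categories have no negative $K$-theory, and Neeman disproved this [Ne]. The following appears to be the first counterexample given by the finitely presented modules over a commutative ring.

**Theorem C.** *There is a coherent domain $R\supset\mathbb Q$ with $\operatorname{wdim}R\le 2$ and $K_{-2}(R)\ne0$. In particular, $R$ is not a filtered colimit of Noetherian regular rings.*

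Finally, Theorem A does not extend to $S[X]$, even when $S=R$.

**Theorem D.** *There is a coherent regular local ring $R$ such that $R[X]$ is not HMCM.*

Ando found a non-coherent HMCM ring whose polynomial ring is not HMCM, and asked about the coherent case [An1, §4]. Theorem D answers that question.

### Method

The key idea of [An1] is to pass to a split extension $D\subset D\oplus M$, where $M$ has one summand for each element to be tested. The summands destroy the weak proregularity of the parameters of $D$, while the polynomial grade of the maximal ideal stays positive.

This is also the only way Glaz's conjecture could fail. If $R=S\oplus M$, the Čech cohomology of $S$ survives in $R$, so a counterexample requires $M$ to destroy weak proregularity.

The construction for Theorem B resembles Ando's, but with a coherent regular target. We adjoin summands for every *matrix*, and we make them torsion-free. Adjoining generic bases is also in the spirit of the generic free resolutions of Hochster and Bruns [Br]. For Theorem A we show that a finitely generated complement cannot produce a counterexample. The new tool is a transpose of the retraction, obtained by comparing two dualizing complexes on $R\otimes_SR$ modulo torsion. Theorem D uses Ando's element $s+tX$.

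## 2. Preliminaries

For $I=(x)$, put $\operatorname{grade}(I,M)=\inf\{i:H^i_x(M)\ne0\}$. This is the polynomial grade. Over a local ring, $\operatorname{depth}M$ is the supremum of these grades over all finitely generated proper ideals. We use the following standard facts.

**(F1)** [HM, §§2–3] Grade is monotone in $I$ and depends only on $\sqrt I$. It is invariant under faithfully flat base change, and it drops by one modulo an $M$-regular element of $I$. A proper ideal with $\ell$ generators has grade at most $\ell$ on the ring. One has
$$H^i_x(M)=\varinjlim_n H^i(\operatorname{Hom}(K(x^n),M)),\qquad H^\ell_x(M)=H^\ell_x(S)\otimes_SM .$$
Regular sequences are strong parameter sequences. A parameter sequence remains one after a flat base change in which it generates a proper ideal.

**(F2)** Over a coherent regular ring, finitely presented modules are perfect complexes. A local coherent regular ring $R$ is a domain [G1, §6.2]. Over it, $\operatorname{pd}M+\operatorname{depth}M=\operatorname{depth}R$ for every finitely presented $M\neq0$ [No, Chapter 6, Theorem 2]. Hence $\operatorname{wdim}R\le\operatorname{depth}R$. If the maximal ideal is the radical of a finitely generated ideal $I$, then taking $M=R/I$ gives $\operatorname{wdim}R=\operatorname{grade}(I,R)$.

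**Lemma 2.1.** *Let $S\subset R$ be as in Theorem A, let $P\in\operatorname{Spec}S$, and let $S'$ be the henselization of $S_P$. There is a module-finite split extension $S'\subset R'$, with $R'$ local coherent regular, such that*
$$\operatorname{wdim}R'\le\min\{\operatorname{wdim}R,\ \operatorname{depth}S_P\}.$$

*Proof.* The ring $S'$ is a filtered colimit, along flat maps, of localizations $S''$ of standard étale $S_P$-algebras. Each $R\otimes_SS''$ is a localization of a finite free $R_P$-algebra, so it is coherent. Thus $T=R\otimes_SS'$ is coherent [G1, Theorem 2.3.3].

The $R$-algebras $R\otimes_SS''$ and $T$ are weakly étale, so flat dimensions over them can be computed over $R$ [St, Tag 092C]. In particular, $\operatorname{wdim}T\le\operatorname{wdim}R$. A finitely presented $(R\otimes_SS'')$-module is a localization of a finitely presented module over a finite free $R_P$-algebra, so it has finite flat dimension. Every finitely presented $T$-module is a flat base change of such a module. Hence $T$ is regular.

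Since $S'$ is henselian, $T$ is a finite product of local rings. A retraction $T\to S'$ sends the identity element of some factor $R'$ to a unit. Then $S'\to R'$ is split.

Any finitely generated proper ideal $\mathfrak c\subset R'$ lies in $\sqrt{\mathfrak bR'}$ for some finitely generated $\mathfrak b\subset PS_P$. The splitting gives
$$\operatorname{grade}(\mathfrak c,R')\le\operatorname{grade}(\mathfrak b,R')\le\operatorname{grade}(\mathfrak b,S')\le\operatorname{depth}S_P.$$
Now apply (F2). ∎

The next lemma is a case of Gruson's theorem; see [Va].

**Lemma 2.2.** *If $M$ is a finitely generated faithful $S$-module and $M\otimes_SH=0$, then $H=0$.*

*Proof.* Write $M=S^k/Z$, so that $Z\otimes H\to H^k$ is onto. Let $\mathfrak d_j$ be the ideal generated by the $j\times j$ minors of matrices with columns in $Z$. Then $\mathfrak d_0=S$ and $\mathfrak d_k\subset\operatorname{Ann}M=0$.

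Let $\delta$ be such a minor of size $j<k$. Adding an unused row $i$ and a variable column gives a linear form $\varphi:S^k\to S$ with $\varphi(e_i)=\pm\delta$ and $\varphi(Z)\subset\mathfrak d_{j+1}$. Applying $\varphi\otimes H$ gives $\delta H\subset\mathfrak d_{j+1}H$. So $H=\mathfrak d_0H\subset\dots\subset\mathfrak d_kH=0$. ∎

## 3. Proof of Theorem A

**Proposition 3.1.** *Let $(S,\mathfrak m)$ be a henselian local ring, and let $S\subset R$ be module-finite and split, with $R$ local coherent regular. Let $x=x_1,\dots,x_\ell$ be a parameter sequence on $S$ with $\sqrt{(x)}=\mathfrak m$. Then $\operatorname{wdim}R=\ell$.*

We do not assume that $S$ is coherent, that $R$ is finitely presented over $S$, or that $x$ is weakly proregular on $R$.

*Proof.* Put $I=(x)$. By (F2), $R$ and $S$ are domains and
$$d:=\operatorname{wdim}R=\operatorname{grade}(I,R)\le\ell .$$
Suppose that $d<\ell$. Put $N=H^d_x(R)\ne0$ and $\Lambda=\operatorname{End}_S(R)$. Let $e\in\Lambda$ be a retraction $R\to S$ followed by the inclusion. Let $\check C$ be the Čech complex of $x$ over $S$.

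**Step 1. A pairing.** The cone of $\check C\otimes R\to R$ is built from modules on which some $x_i$ is invertible. So if $M$ is a finitely presented $R$-module killed by a power of $I$, then
$$\operatorname{RHom}_R(M,R)\simeq\operatorname{RHom}_R(M,\check C\otimes R).$$
The complex $\check C\otimes R$ has no cohomology below degree $d$, and $\operatorname{pd}M\le d$. Therefore
$$\operatorname{Ext}^i_R(M,R)=0\quad(i\ne d),\qquad \operatorname{Ext}^d_R(M,R)=\operatorname{Hom}_R(M,N).\tag{1}$$

Let $K=K(x^n)$, formed over $S$, and let $a\ge0$. For an $S$-module $B$, a class in $H^{a+d}(\operatorname{Hom}(K,B))$ is a homotopy class of maps $K\to B[a+d]$. Since each $x_i^n$ is null-homotopic on $K$, it lifts uniquely up to homotopy to a map $K\to\check C\otimes B[a+d]$. Tensoring this lift with an $S$-module $A$, we see that any $S$-linear map $\beta:A\otimes_SB\to\Omega$ induces a pairing
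$$\langle\ ,\ \rangle_\beta:\ H_a(K\otimes A)\times H^{a+d}(\operatorname{Hom}(K,B))\longrightarrow H^d_x(\Omega).$$
It is natural in $(A,B,\Omega,\beta)$. The maps on homology and cohomology induced by $K(x^{n'})\to K(x^n)$ are adjoint for it.

Put
$$M_{a,n}=H_a(K(x^n)\otimes R),\qquad M'_{a,n}=H^{a+d}(\operatorname{Hom}(K(x^n),R)).$$
These are $\Lambda$-modules. Multiplication on $R$ gives an $R$-bilinear pairing $\langle\ ,\ \rangle:M_{a,n}\times M'_{a,n}\to N$. By coherence, (1) applies to every $M_{q,n}$. Hence the spectral sequence
$$\operatorname{Ext}^p_R(M_{q,n},\check C\otimes R)\Longrightarrow H^{p+q}(\operatorname{Hom}(K,R))$$
is concentrated in $p=d$, and the pairing induces an isomorphism
$$M'_{a,n}\cong\operatorname{Hom}_R(M_{a,n},N).\tag{2}$$

**Step 2. Two dualizing complexes.** Let $C$ be $R\otimes_SR$ modulo its $S$-torsion, with structure maps $p_1,p_2:R\to C$. Every nonzero element of $R$ divides a nonzero element of $S$. So, through either $p_i$, the ring $C$ is a finitely generated torsion-free $R$-module. It embeds in a finite free $R$-module and is therefore finitely presented.

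Thus $C$ is coherent, and a $C$-module is finitely presented over $C$ if and only if it is so over $R$ through $p_i$. Also, $C$ is a finite product of local rings, since $S$ is henselian.

Let $\mathcal D\subset D(C)$ consist of the complexes with bounded, finitely presented cohomology. Put
$$\omega_i=\operatorname{RHom}_{R,p_i}(C,R),\qquad D_i=\operatorname{RHom}_C(-,\omega_i)=\operatorname{RHom}_{R,p_i}(-,R).$$
Objects of $\mathcal D$ are perfect over $R$, so $D_i$ preserves $\mathcal D$ and $D_iD_i\simeq\mathrm{id}$ on $\mathcal D$. Moreover, $D_i$ sends a finitely presented module to a complex with cohomology in degrees $[0,d]$.

*We claim that $\omega_1\simeq\omega_2$ in $D(C)$.* We follow Grothendieck's proof of the uniqueness of dualizing complexes [Ha, V.3.1]. Put $L=\operatorname{RHom}_C(\omega_1,\omega_2)\in\mathcal D$. The evaluation map
$$M\otimes^{\mathbf L}_CL\longrightarrow D_2D_1M\tag{3}$$
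is an isomorphism when $M$ is perfect over $C$. For any $M\in\mathcal D$ and any large $j$, there is a triangle $F\to M\to M_j[j]$ with $F$ perfect over $C$ and $M_j$ a finitely presented module. Both sides of (3) send $M_j[j]$ into degrees $\le d-j$. Letting $j$ grow shows that (3) is an isomorphism for all $M\in\mathcal D$.

Taking $M=D_1D_2C$ gives $M\otimes^{\mathbf L}L\simeq C$. On each local factor of $C$, minimal free resolutions now show that $L$ is a shift of the free module of rank one. Taking $M=\omega_1$ gives $\omega_1\otimes^{\mathbf L}L\simeq\omega_2$.

Each local factor of $C$ is a nonzero finitely generated torsion-free $R$-module. So on each factor, both $\omega_1$ and $\omega_2$ have their lowest cohomology in degree $0$. The shifts are therefore zero, which proves the claim. Fix an isomorphism $\theta:\omega_1\to\omega_2$.

**Step 3. The transpose of $e$.** Since $R$ is torsion-free over $S$, each module $H^0(\omega_i)=\operatorname{Hom}_{R,p_i}(C,R)$ is identified with $\Lambda$. In particular, $\Lambda$ is a finitely generated $S$-module.

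Define $\beta_2\in H^0(\omega_2)$ by $\beta_2(r\otimes r')=e(r)r'$, and put $\beta_1=\theta^{-1}\beta_2$. Then there is a unique $e'\in\Lambda$ with
$$\beta_1(r\otimes r')=r\,e'(r').$$

*We claim that for all $R$-submodules $U\subset M_{a,n}$ and $V\subset M'_{a,n}$,*
$$\langle eU,V\rangle=0\iff\langle U,e'V\rangle=0.\tag{4}$$

Since $C$ is perfect over $R$, we have $\check C\otimes\omega_i\simeq\operatorname{RHom}_{R,p_i}(C,\check C\otimes R)$. Hence $H^d_x(\omega_i)=\operatorname{Hom}_{R,p_i}(C,N)$. Viewed as a morphism $C\to\omega_i$, the element $\beta_i$ induces the map
$$H^d_x(C)\to\operatorname{Hom}_{R,p_i}(C,N),\qquad z\mapsto\bigl(c\mapsto H^d_x(\beta_i)(cz)\bigr),$$
where $H^d_x(\beta_i):H^d_x(C)\to N$ is induced by $\beta_i:C\to R$. The maps for $i=1,2$ differ by the isomorphism $H^d_x(\theta)$, so they have the same kernel. Thus a $C$-submodule of $H^d_x(C)$ is killed by $H^d_x(\beta_1)$ if and only if it is killed by $H^d_x(\beta_2)$.

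Let $\gamma:R\otimes_SR\to C$ be the quotient map. The additive span of $\langle U,V\rangle_\gamma$ is a $C$-submodule of $H^d_x(C)$. By naturality, $H^d_x(\beta_2)$ sends $\langle u,v\rangle_\gamma$ to $\langle eu,v\rangle$, and $H^d_x(\beta_1)$ sends it to $\langle u,e'v\rangle$. This proves (4).

**Step 4. The endomorphism $e'$ kills $H^\ell_x(R)$.** Take $a=\ell-d\ge1$. Given $n$, weak proregularity on $S$ gives $n'\ge n$ such that $H_a(K(x^{n'}))\to H_a(K(x^n))$ is zero. Let $U$ be the image of $M_{a,n'}$ in $M_{a,n}$. Since $e$ factors through $S$, we have $eU=0$.

By (4), $\langle U,e'M'_{a,n}\rangle=0$. So the image of $e'M'_{a,n}$ in $M'_{a,n'}$ pairs to zero with all of $M_{a,n'}$. That image is zero by (2). Passing to the colimit gives $e'H^\ell_x(R)=0$.

**Step 5. The ideal $\mathfrak A=\Lambda e'\Lambda$ is not contained in the Jacobson radical of $\Lambda$.** Take $a=0$ and $n=1$. Then $M:=M_{0,1}=R/IR$. Also $M':=M'_{0,1}\cong(0:_NI)$ is nonzero, because $N$ is nonzero and $I$-power torsion.

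Since $e(1)=1$, the set $eM$ generates $M$ over $R$. If an $R$-submodule $V\subset M'$ satisfies $e'V=0$, then (4) gives $\langle M,V\rangle=0$, and so $V=0$ by (2). By induction, $\mathfrak A^kM'\ne0$ for all $k$.

Suppose that $\mathfrak A$ lies in the radical. Then its image in the finite-dimensional algebra $\Lambda/\mathfrak m\Lambda$ is nilpotent. If $\lambda_1,\dots,\lambda_h$ generate $\Lambda$ over $S$, then the finitely many elements $\lambda_ie'\lambda_j$ generate $\mathfrak A$ over $S$. So some power of $\mathfrak A$ lies in $\mathfrak b\Lambda$, with $\mathfrak b\subset\mathfrak m$ finitely generated. A further power lies in $I\Lambda$ and kills $M'$. This is a contradiction.

**Step 6. Conclusion.** By Step 5 there is $\lambda\in\mathfrak A$ such that $1-\lambda$ is not invertible. The commutative finite $S$-algebra $S[\lambda]$ is a product of local rings, and $\lambda$ is a unit in at least one factor. The identity element of that factor is a nonzero idempotent $\varepsilon\in\lambda S[\lambda]\subset\mathfrak A$. By Step 4,
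$$H^\ell_x(S)\otimes_S\varepsilon R=\varepsilon H^\ell_x(R)=0 .$$
The $S$-module $\varepsilon R$ is nonzero, finitely generated and torsion-free, hence faithful. Lemma 2.2 gives $H^\ell_x(S)=0$. This contradicts the assumption that $x$ is a parameter sequence. ∎

*Proof of Theorem A.* The hypotheses pass to localizations of $S$, so it suffices to show that $S$ is HMCM.

Suppose not, and let $x=x_1,\dots,x_\ell$ be a shortest strong parameter sequence that is not regular. Then $x_1,\dots,x_{\ell-1}$ is regular, and $x_\ell$ kills a nonzero element $y\in S/(x_1,\dots,x_{\ell-1})$.

Let $Q$ be a prime minimal over $\operatorname{Ann}_S y$. It contains $x$. Every finitely generated ideal in $QS_Q$ has a power that kills $y/1\ne0$. So $S_Q/(x_1,\dots,x_{\ell-1})$ has depth $0$, and $\operatorname{depth}S_Q=\ell-1$.

Lemma 2.1 at $Q$ gives $S_1\subset R_1$ with $\operatorname{wdim}R_1\le\ell-1$. Apply the lemma again, to $S_1\subset R_1$ and a prime minimal over $xS_1$. This gives $S_2\subset R_2$ with $\operatorname{wdim}R_2\le\ell-1$.

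The map $S\to S_2$ is flat, and $\sqrt{xS_2}$ is the maximal ideal of $S_2$. So $x$ is a parameter sequence on $S_2$. Proposition 3.1 gives $\operatorname{wdim}R_2=\ell$, a contradiction. ∎

## 4. Proof of Theorem B

**Proposition 4.1.** *Every Krull domain $A\supset\mathbb Q$ has a split extension $A\subset B$, with $B$ a Krull domain, such that:*

1. *every matrix over $A$ has a finite free kernel over $B$;*
2. *every exact sequence $0\to A^r\to A^n\to A^m$ remains exact over $B$;*
3. *every automorphism of $A$ extends to $B$, and $A$ is the fixed ring of $\operatorname{Aut}_A(B)$.*

*Proof.* **Construction.** Let $F=\operatorname{Frac}A$. For each $m\times n$ matrix $\varphi$ over $A$, choose an $n\times r$ matrix $\Psi_\varphi$ whose columns form a basis of $\ker(\varphi\otimes F)$. Let $Y_\varphi$ be an $r\times r$ matrix of new variables. Put
$$B_0=F[\,Y_\varphi,\ (\det Y_\varphi)^{-1}:\text{all }\varphi\,],\qquad \Theta_\varphi=\Psi_\varphi Y_\varphi .$$

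Let $\mathfrak p$ be a height-one prime of $A$. The kernel of $\varphi$ over the discrete valuation ring $A_{\mathfrak p}$ is free. Choose $g_{\varphi,\mathfrak p}\in GL_r(F)$ such that $\Psi_\varphi g_{\varphi,\mathfrak p}^{-1}$ is a basis of it. This choice is unique up to left multiplication by $GL_r(A_{\mathfrak p})$, so the following subring of $B_0$ does not depend on it:
$$B(\mathfrak p)=A_{\mathfrak p}[\,g_{\varphi,\mathfrak p}Y_\varphi,\ \det(g_{\varphi,\mathfrak p}Y_\varphi)^{-1}:\text{all }\varphi\,].$$
Define
$$B=B_0\cap\bigcap_{\mathfrak p}B(\mathfrak p).$$

**$B$ is a Krull domain.** The rings $B_0$ and $B(\mathfrak p)$ are localizations of polynomial rings over $F$ and $A_{\mathfrak p}$, so they are factorial. A uniformizer $\pi$ of $A_{\mathfrak p}$ is prime in $B(\mathfrak p)$, and $B(\mathfrak p)[1/\pi]=B_0$. Thus $B(\mathfrak p)=\{b\in B_0:v_{\mathfrak p}(b)\ge0\}$, where $v_{\mathfrak p}$ is the $\pi$-adic valuation.

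Fix $\varphi$. For all but finitely many $\mathfrak p$, the matrix $\Psi_\varphi$ has entries in $A_{\mathfrak p}$ and a maximal minor that is a unit, so we may take $g_{\varphi,\mathfrak p}=1$. A nonzero $b\in B_0$ involves finitely many $\varphi$ and finitely many coefficients. Hence $v_{\mathfrak p}(b)=0$ for all but finitely many $\mathfrak p$. So $B$ is an intersection, of finite character, of discrete valuation rings.

**Kernels.** Consider a sequence $0\to B^r\to B^n\to B^m$ that is exact over $B_0$ and over every $B(\mathfrak p)$. It is then exact over $B$. Indeed, a kernel vector has a unique preimage in $B_0^r$, and this preimage lies in every $B(\mathfrak p)^r$.

The rings $B_0$ and $B(\mathfrak p)$ are flat over $A$, which gives (2). The identity
$$\Theta_\varphi=(\Psi_\varphi g_{\varphi,\mathfrak p}^{-1})(g_{\varphi,\mathfrak p}Y_\varphi)$$
shows that $\Theta_\varphi$ has entries in $B$ and is a basis of $\ker\varphi$ over each of these rings. This gives (1).

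**The retraction.** The group $GL_r$ is linearly reductive over $\mathbb Q$. So its coordinate ring has a linear form $h_r$, with $h_r(1)=1$, that is invariant under left translation by the group scheme.

Tensoring these forms over all $\varphi$ and extending scalars gives an $F$-linear retraction $\rho:B_0\to F$. It is invariant under all substitutions $Y_\varphi\mapsto g_\varphi Y_\varphi$ with $g_\varphi\in GL_r(F)$. Therefore $\rho(B(\mathfrak p))\subset A_{\mathfrak p}$ for every $\mathfrak p$. Since $A$ is Krull, $\rho(B)\subset A$.

**Automorphisms.** Let $\sigma\in\operatorname{Aut}A$, and write $\sigma(\Psi_\varphi)=\Psi_{\sigma\varphi}c_\varphi$ with $c_\varphi\in GL_r(F)$. Extend $\sigma$ to $B_0$ by $Y_\varphi\mapsto c_\varphi^{-1}Y_{\sigma\varphi}$. This automorphism carries $B(\mathfrak p)$ onto $B(\sigma\mathfrak p)$, so it restricts to an automorphism of $B$.

The substitutions $Y_\varphi\mapsto Y_\varphi\gamma_\varphi$, with $\gamma_\varphi\in GL_r(\mathbb Q)$, fix $F$ and preserve each $B(\mathfrak p)$. Rational points are Zariski dense in a finite product of general linear groups, so the fixed ring of these substitutions in $B_0$ is $F$. Finally, $B\cap F=A$, since $\rho$ is the identity on $F$. This proves (3). ∎

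*Proof of Theorem B.* Iterate Proposition 4.1 to obtain $A=A_0\subset A_1\subset\cdots$, and put $R=\bigcup A_i$. The composite retractions $A_i\to A$ are compatible, so $A\subset R$ is split.

A matrix over $R$ has entries in some $A_i$. By (1), its kernel over $A_{i+1}$ has a finite basis. By (2), this remains a basis over every later $A_j$, and hence over $R$. So every finitely presented $R$-module has a finite free resolution of length at most two. Thus $R$ is coherent and $\operatorname{wdim}R\le2$.

Let $G=\operatorname{Aut}_A(R)$. By (3), each element of $A_{i+1}\setminus A_i$ is moved by some $A_i$-automorphism of $A_{i+1}$, and this automorphism extends to $R$. Hence $R^G=A$. ∎

## 5. Proof of Theorem C

Let $\mathbf K$ denote nonconnective $K$-theory, and put $\mathbf O=\mathrm R\Gamma(-,\mathcal O)$. Both satisfy Zariski descent on quasi-compact quasi-separated $\mathbb Q$-schemes. For either functor $\Phi$, write $\Phi(X\text{ on }Z)$ for the fibre of $\Phi(X)\to\Phi(X\setminus Z)$. We use three known results.

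**(K1)** There is a natural map $\operatorname{tr}:\mathbf K\to\mathbf O$ that sends the class of a vector bundle to its rank. It is the Dennis trace to Hochschild homology, followed by the augmentation to $\mathcal O$; see [CHSW].

**(K2)** [KST, Theorem A] Let $Y\to X$ be a proper map of Noetherian schemes that is an isomorphism outside a closed subscheme $Z$. Let $Z_n$ be defined by the $n$th power of the ideal of $Z$, and put $E_n=Y\times_XZ_n$. Then
$$\mathbf K(X)\to\{\mathbf K(Y)\times_{\mathbf K(E_n)}\mathbf K(Z_n)\}_n$$
induces isomorphisms of pro-homotopy groups.

**(K3)** [AGH, Theorem 1.1] A small stable $\infty$-category with a bounded $t$-structure has $K_{-1}=0$.

Put
$$f=abc+a^4+b^4+c^4,\qquad A=\mathbb Q[a,b,c]/(f),\qquad \mathfrak m=(a,b,c).$$
The top-degree form of $f$ is irreducible, so $A$ is a domain. At a singular point, $af_a+bf_b+cf_c-4f=-abc$ vanishes. Then $af_a=abc+4a^4$ forces $a=0$, and likewise $b=c=0$. So $A$ is a two-dimensional hypersurface with an isolated singularity, and it is normal.

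Let $X=\operatorname{Spec}A$ and $Z=V(\mathfrak m)$.

**Lemma 5.1.** *Some $\alpha\in K_{-2}(X\text{ on }Z)$ has nonzero trace in $H^2_{\mathfrak m}(A)$.*

*Proof.* Let $Y$ be the blow-up of $Z$. Its exceptional divisor $E=E_1$ is the triangle $abc=0$ in $\mathbb P^2$, and $\mathcal O_E(E)=\mathcal O_E(-1)$. Call the three lines $L_i$, and let $q_i$ be the vertex not on $L_i$.

Cover $E$ by $V=E\setminus\{q_1\}$ and $V'=E\setminus\{q_2,q_3\}$. The intersection $V\cap V'$ has three components $L_i^\circ\subset L_i$. On the corresponding open subscheme of $E_n$, take the vector bundle that is free of rank one on $L_2^\circ$ and zero elsewhere. Its Mayer–Vietoris boundary is a class $\xi_n\in K_{-1}(E_n)$. These classes are compatible under restriction.

The class $\operatorname{tr}\xi_1\in H^1(E,\mathcal O)$ is represented by the indicator function $\eta$ of $L_2^\circ$. Suppose that $\eta=g-g'$ with $g\in\mathcal O(V)$ and $g'\in\mathcal O(V')$. On each projective line $L_i$, the functions $g$ and $g'$ glue after adding a constant, so both are constant there. Since $V$ is connected, $g$ is constant. Since $L_2$ and $L_3$ meet in $V'$, the function $g'$ takes the same value on both. Then so does $\eta$, which is false. Hence $\operatorname{tr}\xi_1\ne0$.

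For $\Phi=\mathbf K$ or $\mathbf O$, put
$$\Phi^{(n)}=\Phi(Y\text{ on }E)\times_{\Phi(E_n)}\Phi(Z_n),$$
with boundary map $\partial:\pi_{-1}\Phi(E_n)\to\pi_{-2}\Phi^{(n)}$. Since $X\setminus Z=Y\setminus E$, (K2) gives
$$K_{-2}(X\text{ on }Z)\cong\varprojlim_n\pi_{-2}\mathbf K^{(n)}.$$
Let $\alpha$ correspond to $(\partial\xi_n)_n$. The image of $\operatorname{tr}\alpha$ in $\pi_{-2}\mathbf O^{(1)}$ is $\partial\operatorname{tr}\xi_1$.

It remains to show that $\partial$ is injective on $H^1(E,\mathcal O)$. Its kernel is the image of $H^1_E(Y,\mathcal O)\oplus H^1(Z,\mathcal O)$. The second group is zero. The first is $\varinjlim_n H^0(Y,\mathcal O(nE)/\mathcal O)$. It vanishes because $\mathcal O(nE)/\mathcal O$ is filtered by the sheaves $\mathcal O_E(-j)$ with $j\ge1$, which have no nonzero sections. ∎

*Proof of Theorem C.* Apply Theorem B to $A$, obtaining $R$. Since $A\subset R$ is split, the map $H^2_{\mathfrak m}(A)\to H^2_{a,b,c}(R)$ is injective. By naturality of the trace, the pullback of $\alpha$ to $K_{-2}(\operatorname{Spec}R\text{ on }V(\mathfrak mR))$ is nonzero.

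Let $U=\operatorname{Spec}R\setminus V(\mathfrak mR)$, a quasi-compact open set. Since $R$ is coherent regular, truncations of perfect complexes on $U$ are perfect. So $\operatorname{Perf}(U)$ has a bounded $t$-structure, and $K_{-1}(U)=0$ by (K3). The exact sequence
$$K_{-1}(U)\to K_{-2}(\operatorname{Spec}R\text{ on }V(\mathfrak mR))\to K_{-2}(R)$$
now gives $K_{-2}(R)\ne0$.

The last assertion follows because $K_{-2}$ commutes with filtered colimits of rings and vanishes on Noetherian regular rings. ∎

## 6. Proof of Theorem D

Let $k$ be a field and put $D=k[s,t]_{(s,t)}$, as in [An1]. In place of an idealization, take the ultrapower $R$ of $D$ along a nonprincipal ultrafilter on the positive integers. This is a local variant of Soublin's coherent ring with non-coherent polynomial ring [G1, 7.3.13].

The ring $R$ is local, with maximal ideal $\mathfrak m=(s,t)R$. The kernel of an $m\times n$ matrix over $D$ is free of rank at most $n$. Since ultraproducts are exact, the same holds over $R$. So $R$ is coherent regular.

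Let $u,v,w\in R$ be the classes of the sequences $(s^j)_j$, $(t^j)_j$ and $((st)^{j-1})_j$. Put $f=s+tX$. Then $u,v$ is a regular sequence on $R$ and on $R[X]$. The sequence $u,v,f$ is not regular, because $w\notin(u,v)$ while $sw,tw\in(u,v)$. It therefore suffices to show that $u,v,f$ is a parameter sequence on $R[X]$. It generates a proper ideal, since it lies in $\mathfrak mR[X]$.

**Weak proregularity.** Put $T_n=R/(u^n,v^n)$. The Koszul homology of $u^n,v^n,f^n$ vanishes in degrees $\ge2$ and equals $(0:_{T_n[X]}f^n)$ in degree $1$. The transition map from $n+1$ to $n$ is the projection $T_{n+1}[X]\to T_n[X]$ followed by multiplication by $f$.

Let $g\in T_{n+1}[X]$ be killed by $f^{n+1}$. After inverting $s$, the polynomial $f$ has unit constant term and is a nonzerodivisor. So $g$ is killed by a power of $s$. Every power of $s$ divides $u$, so $ug=0$. The coefficients of $g$ therefore come from
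$$(u^{n+1},v^{n+1}):u=(u^n,v^{n+1})\subset(u^n,v^n).$$
Thus the transition map is zero.

**Nonvanishing.** Let $\mathfrak P\supset(u,v,f)$ be a prime of $R[X]$. If $s\notin\mathfrak P$ or $t\notin\mathfrak P$, then $u,v,f$ is a regular sequence on $R[X]_{\mathfrak P}$. Hence $H^3_{u,v,f}(R[X])_{\mathfrak P}\ne0$.

Otherwise $\mathfrak P\supset\mathfrak mR[X]$. Let $k^*$ be the ultrapower of $k$. The local homomorphism
$$R\to\varprojlim_j R/\mathfrak m^j=k^*[[s,t]]$$
kills $u$ and $v$. The element $s+tX$ is prime in the factorial ring $k^*[[s,t]][X]$. Let $\mathfrak P_0\subset R[X]$ be the preimage of the ideal it generates. Then
$$(u,v,f)\subset\mathfrak P_0\subset\mathfrak mR[X]\subset\mathfrak P,\qquad t\notin\mathfrak P_0.$$
By the first case, $H^3_{u,v,f}(R[X])$ is nonzero at $\mathfrak P_0$, and hence at $\mathfrak P$.

So $u,v,f$ is a strong parameter sequence on $R[X]$ that is not regular. ∎

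## References

[An1] R. Ando, *Polynomial extensions and localization of non-Noetherian Cohen–Macaulay rings*, arXiv:2606.25384.

[An2] R. Ando, *Cohomological Cohen–Macaulayness in non-Noetherian rings*, arXiv:2608.17879.

[AGH] B. Antieau, D. Gepner, J. Heller, *K-theoretic obstructions to bounded t-structures*, Invent. Math. 216 (2019), 241–300.

[AT] M. Asgharzadeh, M. Tousi, *On the notion of Cohen–Macaulayness for non-Noetherian rings*, J. Algebra 322 (2009), 2297–2320.

[Br] W. Bruns, *The existence of generic free resolutions and related objects*, Math. Scand. 55 (1984), 33–46.

[CHSW] G. Cortiñas, C. Haesemeyer, M. Schlichting, C. Weibel, *Cyclic homology, cdh-cohomology and negative K-theory*, Ann. of Math. 167 (2008), 549–573.

[G1] S. Glaz, *Commutative Coherent Rings*, Lecture Notes in Math. 1371, Springer, 1989.

[G2] S. Glaz, *Coherence, regularity and homological dimensions of commutative fixed rings*, in Commutative Algebra (Trieste, 1992), World Scientific, 1994, 89–106.

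[HM] T. D. Hamilton, T. Marley, *Non-Noetherian Cohen–Macaulay rings*, J. Algebra 307 (2007), 343–360.

[Ha] R. Hartshorne, *Residues and Duality*, Lecture Notes in Math. 20, Springer, 1966.

[KST] M. Kerz, F. Strunk, G. Tamme, *Algebraic K-theory and descent for blow-ups*, Invent. Math. 211 (2018), 523–577.

[KW] Y. Kim, A. Walker, *A note on non-Noetherian Cohen–Macaulay rings*, arXiv:1812.05079.

[Ne] A. Neeman, *A counterexample to vanishing conjectures for negative K-theory*, Invent. Math. 225 (2021), 427–452.

[No] D. G. Northcott, *Finite Free Resolutions*, Cambridge University Press, 1976.

[St] The Stacks Project Authors, *The Stacks Project*.

[Va] W. V. Vasconcelos, *Divisor Theory in Module Categories*, North-Holland, 1974.
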